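# A short proof of the Lyapunov-Razumikhin stability theorems for state-dependent delay differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the Lyapunov stability and asymptotic stability theorems of Humphries and Magpantay for delay differential equations with state-dependent delays, including their bound on the basin of attraction. Stability follows from the first contact of a solution with one increasing barrier. Attractivity follows from one passage to the limit in the integrated equation. No Gronwall estimate, uniqueness theorem or continuous dependence result is needed. The proof covers several delays, vanishing delays and periodic forcing at once, and shows that the convergence is uniform in the initial function. We also shorten the application to a state-dependent version of Hayes equation.

## 1. Introduction

This paper concerns the zero solution of the delay differential equation (DDE)

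$$
\begin{cases}
\dot u(t)=f\bigl(t,u(t),u(t-\tau_1(t,u(t))),\dots,u(t-\tau_N(t,u(t)))\bigr), & t\ge t_0,\\
u(t)=\varphi(t), & t\le t_0,
\end{cases}\tag{1.1}
$$

in $\mathbb R^d$. Our test case is the scalar model equation

$$
\dot u(t)=\mu u(t)+\sigma u(t-a-cu(t)),\qquad t\ge0, \tag{1.2}
$$

which reduces to Hayes equation when $c=0$.

Equations of the form (1.1) are surveyed in [6]. They can be written as retarded functional differential equations (RFDEs), but the resulting functional is generally not Lipschitz on the space of continuous functions, and solutions need not be unique [13]. Razumikhin's method [12] is attractive here because it examines a solution only when it is about to leave a ball. Barnea [2] sharpened the method by letting the solution gain derivatives over several delay intervals. Later developments are described in [1, 8, 11].

Humphries and Magpantay [7] adapted this approach to (1.1). They treat the delayed terms as inputs to an auxiliary ordinary differential equation (ODE). A weak inequality for this ODE gives Lyapunov stability [7, Theorem 2.6]. Their main theorem [7, Theorem 2.8] states that the strict inequality gives asymptotic stability of autonomous equations, with an explicit ball in the basin of attraction. Global results for (1.2) followed in [10]. The proof in [7] uses a growth estimate, an estimate on the separation of two solutions, a perturbation of the exit time and exit radius, and a compactness argument whose limit is identified through continuous dependence.

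We prove both theorems with two elementary steps. First, we replace the fixed ball by a ball of increasing radius. At first contact the solution automatically moves outwards, and if the radius initially grows fast enough, contact cannot occur early. This replaces both the growth estimate and the perturbation. Second, we only need to know that a limit of translates is *some* solution. This is immediate from the integrated equation, so the separation estimate disappears, and with it the assumption that the delays are Lipschitz.

The tools are classical, and our contribution is their arrangement. The first-contact argument is Razumikhin's, combined with the usual comparison with a strict supersolution. The auxiliary ODE and the use of the Arzelà-Ascoli theorem at the limit superior come from [7]. The latter is closely related to the invariance principles of LaSalle [9] and of Haddock and Terjéki [4]. Passing to the limit in the integrated equation is standard in RFDE theory [5, Chapter 2].

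Section 2 contains the complete proofs of the two general results, Theorems 2.7 and 2.8. The remaining sections are not needed for them. In Section 3 we establish two properties of (1.2), and in Section 4 we use them to recover the stability regions and basin bounds of [7, Theorem 4.7]. Section 5 contains our conclusions.

## 2. Lyapunov-Razumikhin theorems for state-dependent DDEs

We write $|\cdot|$ for the Euclidean norm and $B(0,\delta)$ for the closed ball of radius $\delta$ about zero.

**Assumption 2.1.** Fix an integer $k\ge1$ and a number $\delta_0>0$.

1. The functions $f$ and $\tau_i$ are continuous, and $f(t,0,\dots,0)=0$.
2. For $t\ge t_0$ and arguments in $B(0,\delta_0)$,
$$|f(t,z_0,\dots,z_N)-f(t,\tilde z_0,\dots,\tilde z_N)|\le\sum_{j=0}^N L_j|z_j-\tilde z_j|.$$
We put $L=L_0+\dots+L_N$.
3. The delays are nonnegative on $[t_0,\infty)\times B(0,\delta_0)$, and for $0<\delta\le\delta_0$
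$$r(\delta):=\sup\{\tau_i(t,z):t\ge t_0,\ |z|\le\delta,\ 1\le i\le N\}\in(0,\infty).$$
4. If $k\ge2$, then $f$ is $C^{k-2}$ and each $\tau_i$ is $C^{k-1}$.

These are the assumptions of [7], without the Lipschitz condition on the delays. Item 4 is worded there as differentiability in the state variables. We read it in the sense in which it is used there, namely the smoothness that makes the delayed terms $C^{k-1}$. Smoothness in $t$ cannot be omitted from this reading, as we note after Theorem 2.8.

Initial functions are continuous on $[t_0-r(\delta_0),t_0]$. A solution is a continuous extension of $\varphi$ which is $C^1$ and satisfies (1.1) on an interval $[t_0,t_f)$. Items 1–3 give

$$
|\dot u(t)|\le L\rho\quad\text{whenever } |u|\le\rho\le\delta_0 \text{ on } [t-r(\rho),t]. \tag{2.1}
$$

We use Peano's theorem for RFDEs [5, Section 2.2]: if the right-hand side is continuous on an open set of pairs (time, history), then a local solution starts from every pair in that set. By (2.1), a solution confined to a ball of radius less than $\delta_0$ has a limit at any finite $t_f$, and so can be continued. Maximal solutions confined to such a ball therefore exist for all $t\ge t_0$.

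Both theorems will be proved by excluding the following event.

**Definition 2.2.** A solution $u$ has a *peak* of height $\rho\in(0,\delta_0]$ at $t^*$ if $t^*\ge t_0+kr(\rho)$ and

$$|u(t)|\le|u(t^*)|=\rho\qquad\text{for } t\in[t^*-(k+1)r(\rho),t^*].$$

Our first lemma shows that escape produces a peak. Let $0<\delta\le\delta_0$, $r=r(\delta)$ and $0\le m<\delta e^{-Lkr}$. Choose a $C^1$ function $b$ on $[t_0,\infty)$, the *barrier*, such that

$$
b(t_0)>m,\qquad \sup b<\delta,\qquad \dot b>0,\qquad \dot b>Lb\ \text{ on }[t_0,t_0+kr]. \tag{2.2}
$$

For example, follow $(m+\varepsilon)e^{(L+\varepsilon)(t-t_0)}$ up to $t_0+kr$, where it is still below $\delta$ if $\varepsilon>0$ is small, and then let the slope decay rapidly.

**Lemma 2.3.** *Let $u$ be a solution with $|\varphi|\le m$ on $[t_0-r,t_0]$. If $|u|$ ever reaches $b$, then the first time $t^*$ at which it does so satisfies $t^*>t_0+kr$. It is a peak of height less than $\delta$, and $u(t^*)\cdot\dot u(t^*)>0$.*

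*Proof.* Put $\rho=b(t^*)<\delta$. Since $b$ increases, $|u|\le\rho$ on $[t_0-r,t^*]$. Since $|u|$ meets $b$ from below, (2.1) gives

$$0<\dot b(t^*)\le\frac{u(t^*)\cdot\dot u(t^*)}{\rho}\le L\rho=Lb(t^*).$$

Hence $t^*>t_0+kr$ by (2.2). As $r\ge r(\rho)$, this is a peak. ∎

Our second lemma shows that failure to decay also produces a peak. We call (1.1) *periodic* if $f$ and the $\tau_i$ have a common period $T>0$ in $t$. This includes autonomous equations.

**Lemma 2.4.** *Let (1.1) be periodic. Let $\mathcal S$ be a nonempty set of solutions, each with $|u(t)|\le\delta_0$ for all $t\ge t_0$, and put*

$$\rho=\limsup_{t\to\infty}\ \sup_{u\in\mathcal S}|u(t)|.$$

*For every $\bar t\ge t_0$ there are a solution $w$ and a time $t^*\ge\bar t$ such that $|w|\le\rho$ on the whole domain of $w$ and $|w(t^*)|=\rho$.*

*Proof.* Choose $u_n\in\mathcal S$ and $t_n\to\infty$ with $|u_n(t_n)|\to\rho$. Write $t_n=s_n+q_n$, where $s_n\in[\bar t,\bar t+T]$ and $q_n$ is a multiple of $T$. For large $n$ the functions $w_n(t)=u_n(t+q_n)$ are bounded by $\delta_0$ and $L\delta_0$-Lipschitz on $[t_0-r(\delta_0),\bar t+2T]$. By the Arzelà-Ascoli theorem we may assume that $w_n\to w$ uniformly there and that $s_n\to t^*$. Then $|w(t^*)|=\rho$, and $|w|\le\rho$ by the definition of $\rho$.

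Uniform convergence and continuity give

$$w_n\bigl(t-\tau_i(t,w_n(t))\bigr)\to w\bigl(t-\tau_i(t,w(t))\bigr),\qquad t\in[t_0,\bar t+2T].$$

By periodicity each $w_n$ satisfies the integrated form of the DDE on this interval, with integrand bounded by $L\delta_0$. By dominated convergence so does $w$. ∎

We now recall the condition of [7], which serves to exclude peaks.

**Definition 2.5.** Let $|x|=\delta\in(0,\delta_0]$ and $t^*\ge t_0+kr(\delta)$. The set $E_{(k)}(\delta,x,t^*)$ consists of all $\eta=(\eta_1,\dots,\eta_N)$, with $\eta_i\in C^{k-1}([-r(\delta),0],B(0,\delta))$, such that $x\cdot f(t^*,x,\eta(0))\ge0$ and, for some solution $u$ of (1.1),

$$
\eta_i(\theta)=u\bigl(t^*+\theta-\tau_i(t^*+\theta,u(t^*+\theta))\bigr),\qquad i=1,\dots,N. \tag{2.3}
$$

The $i$th auxiliary ODE associated with $\eta$ is

$$
\dot v(\theta)=f(t^*+\theta,v(\theta),\eta(\theta)),\quad\theta\in[-\tau_i(t^*,x),0],\qquad v(-\tau_i(t^*,x))=\eta_i(0). \tag{2.4}
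$$

If the interval is a single point, $\dot v(0)$ denotes the right-hand side of the ODE.

**Lemma 2.6.** *Let $u$ have a peak of height $\rho<\delta_0$ at $t^*$, and let $x=u(t^*)$. Then (2.3) defines an element of $E_{(k)}(\rho,x,t^*)$, and for every $i$ the solution of (2.4) satisfies $v(0)=x$ and $\dot v(0)=\dot u(t^*)$.*

*Proof.* Let $J_j=[t^*-(k+1-j)r(\rho),t^*]$ for $0\le j\le k$. Since $|u|\le\rho$ on $J_0$, the delayed arguments map $J_{j+1}$ into $J_j$. If $u$ is $C^j$ on $J_j$ and $j\le k-1$, the delayed terms are $C^j$ on $J_{j+1}$. If also $j\le k-2$, the DDE then makes $u$ of class $C^{j+1}$ on $J_{j+1}$. Induction from $j=0$ shows that $\eta_i\in C^{k-1}([-r(\rho),0],B(0,\rho))$. Also $x\cdot f(t^*,x,\eta(0))=u(t^*)\cdot\dot u(t^*)\ge0$, because $|u|\le|u(t^*)|$ to the left of $t^*$.

Finally, $v(\theta)=u(t^*+\theta)$ solves (2.4). It is the only solution, since it stays in the interior of the ball on which $f$ is Lipschitz. ∎

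The two theorems follow at once.

**Theorem 2.7 (Lyapunov stability).** *Let Assumption 2.1 hold and let $\delta_1\in(0,\delta_0]$. Suppose that whenever $|x|=\delta\in(0,\delta_1)$, $t^*\ge t_0+kr(\delta)$ and $\eta\in E_{(k)}(\delta,x,t^*)$, there is an index $i$ for which the solution of (2.4) satisfies either*

$$v(0)\cdot x<\delta^2 \tag{2.5}$$

*or*

$$v(0)\cdot x=\delta^2\quad\text{and}\quad\dot v(0)\cdot x\le0. \tag{2.6}$$

*Then the zero solution of (1.1) is Lyapunov stable. More precisely, if $\delta\in(0,\delta_1]$ and $|\varphi|<\delta e^{-Lkr(\delta)}$ on $[t_0-r(\delta),t_0]$, then every maximal solution exists and satisfies $|u(t)|<\delta$ for all $t\ge t_0$.*

*Proof.* By Lemma 2.6, a peak of height less than $\delta_1$ with $u(t^*)\cdot\dot u(t^*)>0$ would violate both (2.5) and (2.6) for every $i$. So Lemma 2.3, with $m$ the maximum of $|\varphi|$ on $[t_0-r(\delta),t_0]$, gives $|u(t)|<b(t)\le\sup b<\delta$. ∎

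**Theorem 2.8 (Asymptotic stability).** *Let (1.1) be periodic, and suppose that the hypothesis of Theorem 2.7 holds with (2.5) in every case. If (1.1) is autonomous, this is required only for $t^*=t_0+kr(\delta)$. Then the conclusions of Theorem 2.7 hold and the zero solution is asymptotically stable. Every maximal solution with*

$$|\varphi|<\delta_1e^{-Lkr(\delta_1)}\quad\text{on }[t_0-r(\delta_1),t_0]$$

*tends to zero as $t\to\infty$. For each $m<\delta_1e^{-Lkr(\delta_1)}$, the convergence is uniform over all solutions with $|\varphi|\le m$ on this interval.*

*Proof.* By Lemma 2.6 and (2.5), no solution has a peak of height $\rho<\delta_1$. In the autonomous case we see this after translating the solution so that the peak occurs at $t_0+kr(\rho)$. Lemma 2.3 now gives the conclusions of Theorem 2.7.

Let $\mathcal S$ be the set of maximal solutions with $|\varphi|\le m$. They all stay below one barrier $b$, chosen with $\delta=\delta_1$, so the number $\rho$ in Lemma 2.4 satisfies $\rho\le\sup b<\delta_1$. If $\rho>0$, that lemma with $\bar t=t_0+kr(\rho)$ produces a peak of height $\rho$. Hence $\rho=0$. ∎

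Theorem 2.8 of [7] is stated for an autonomous equation with one delay and $t_0=0$. It requires (2.5) on a set $E_{(k)}(\delta,x)$, defined as above with $t^*=kr(\delta)$ but with $\eta$ given only on $[-\tau_1(0,x),0]$. That set contains the restriction of every element of $E_{(k)}(\delta,x,kr(\delta))$, and (2.4) depends only on this restriction. Our Theorem 2.8 therefore contains theirs, together with the extensions to several delays and periodic forcing indicated in [7].

Item 4 of Assumption 2.1 was used only to verify the $C^{k-1}$ requirement in Definition 2.5. To see why it must include the variable $t$, take $k=3$, $\tau_1\equiv1$ and $\dot u=\beta(t)u$, where $\beta$ is continuous and nowhere differentiable with values in $[1,2]$. Only $\eta=0$ is then admissible, so (2.5) holds although zero is unstable.

## 3. Properties of the model equation

In this section and the next, $k\in\{1,2,3\}$ and

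$$a>0,\qquad c\ne0,\qquad\sigma\le\mu,\qquad\sigma<-\mu,\qquad0<\delta_1<a/|c|.$$

Thus $\sigma<0$ and $-1\le-\mu/\sigma<1$. Equation (1.2) satisfies Assumption 2.1 with $t_0=0$, $\delta_0=\delta_1$, $L=|\mu|+|\sigma|$ and $r(\delta)=a+|c|\delta$. As in [7], set

$$D_1=L(1+L|c|\delta_1),\qquad D_2=(D_1^2+L^3|c|\delta_1)(1+|\sigma c|\delta_1),$$

so that $L^2\le D_1^2\le D_2$.

**Definition 3.1.** For $z\ge-1$ let

$$g_2(z)=D_1,\qquad g_3(z)=\min\bigl\{D_1,\sqrt{2D_2(1+z)}\bigr\},\qquad\Gamma_k(z)=\int_{-1}^z\frac{d\zeta}{g_k(\zeta)}.$$

For $s\in[-1,-\mu/\sigma]$ and $\theta\le0$, define the nondecreasing profiles

$$p_1(\theta)=-1,\qquad p_k(\theta)=\Gamma_k^{-1}\bigl(\max\{0,\Gamma_k(s)+\theta\}\bigr)\quad(k=2,3).$$

Finally, put

$$I(s,\tau)=se^{\mu\tau}+\sigma\int_{-\tau}^0e^{-\mu\theta}p_k(\theta)\,d\theta,\qquad P(\delta_1,c,k)=\delta_1\max_{-1\le s\le-\mu/\sigma}I(s,r(\delta_1)).$$

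The same formulas with $c=0$ and $\delta_1=1$ define $P(1,0,k)$.

For $\theta<0$, the functions $\delta_1p_k$ are the explicit profiles $\eta_{(k)}$ of [7, Section 4], with $\hat u=\delta_1s$. That paper also describes $\eta_{(k)}$ as the pointwise infimum of a class of functions containing the explicit profile. Using the infimum can only increase $P$, so our stability conclusions cover both descriptions.

The next observation takes the place of the four monotonicity lemmas [7, Lemmas 4.3–4.6].

**Lemma 3.2.** *If $P(\delta_1,c,k)<\delta_1$, then $I(s,\tau)<1$ for all $s\in[-1,-\mu/\sigma]$ and $\tau\in[0,r(\delta_1)]$.*

*Proof.* We have $\partial_\tau I=e^{\mu\tau}[\mu s+\sigma p_k(-\tau)]$, and the bracket is nondecreasing in $\tau$. Hence $I(s,\cdot)$ attains its maximum at an endpoint. Both $I(s,0)=s$ and $I(s,r(\delta_1))$ are less than $1$. ∎

We also need a lower bound on the delayed term. For $k=3$ it rests on the Landau-Glaeser inequality $\dot h^2\le2D_2(1+h)$, valid on $\mathbb R$ when $h\ge-1$ and $|\ddot h|\le D_2$ (see [3]). That inequality can fail on a finite interval, so we prove the version we need.

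**Lemma 3.3.** *Let $0<\rho\le\delta\le\delta_1$, $r=r(\delta)$ and $t^*\ge kr$. Let $u$ solve (1.2) with $|u|\le\rho=u(t^*)$ on $[-r,t^*]$. If $k=3$, assume also that either $|u|\le\rho e^{-Lr}$ on $[-r,2r]$, or $t^*\ge5r$. Put*

$$y=u/\rho,\qquad h(t)=y(t-a-cu(t)),\qquad s=h(t^*).$$

*Then $s\in[-1,-\mu/\sigma]$, and $h(t^*+\theta)\ge p_k(\theta)$ for $\theta\in[-r,0]$.*

*Proof.* On $[0,t^*]$ we have $|h|\le1$, $\dot y=\mu y+\sigma h$ and $|\dot y|\le L$. Since $0\le\dot y(t^*)=\mu+\sigma s$, we get $s\le-\mu/\sigma$. This settles the case $k=1$.

The chain rule gives, in turn,

$$|\dot h|\le D_1\ \text{ and }\ |\ddot y|\le L^2(1+|\sigma c|\delta_1)\ \text{ on }[r,t^*],\qquad|\ddot h|\le D_2\ \text{ on }[2r,t^*].$$

It suffices to prove that $\dot h\le g_k(h)$ on $[t^*-r,t^*]$. Indeed, the continuous nonnegative function $\Gamma_k(h)$ then has derivative at most $1$ wherever it is positive, so $\Gamma_k(h(t^*+\theta))\ge\Gamma_k(s)+\theta$. For $k=2$ the required inequality is the bound on $\dot h$.

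For $k=3$, suppose that it fails at some $t'\in[t^*-r,t^*]$. Then $\dot h$ and

$$G=\dot h^2-2D_2(1+h)$$

are both positive at $t'$. We have $G\le\dot h^2$, and $\dot G=2\dot h(\ddot h-D_2)\le0$ while $\dot h>0$. Following time backwards, both $G$ and $\dot h$ therefore remain positive on $[2r,t']$. Since $\dot h^2\le D_2$, it follows that $h<-1/2$ on $[2r,t']$.

Now $h(t')$ is a value of $y$ on $[t^*-2r,t^*]$, so $h(t')\ge1-2Lr$. Hence $Lr>3/4>\ln2$.

Under the first additional assumption, $|h(2r)|\le e^{-Lr}<1/2$, a contradiction. Under the second, $t'\ge4r$. The function $\sqrt{2(1+h)}$ takes values in $[0,1)$ on $[2r,t']$, and its derivative exceeds $\sqrt{D_2}\ge L$ on $(2r,t']$. This gives $2Lr<1$, again a contradiction. ∎

## 4. Asymptotic stability for $\dot u(t)=\mu u(t)+\sigma u(t-a-cu(t))$

We can now recover [7, Theorem 4.7] directly from Lemmas 2.3 and 2.4.

**Theorem 4.1.** *Let $k\in\{1,2,3\}$ and suppose that $P(1,0,k)<1$. Then $P(\delta_1,c,k)<\delta_1$ for some $\delta_1\in(0,a/|c|)$. For any such $\delta_1$ and any $\delta\in(0,\delta_1]$, every maximal solution of (1.2) with*

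$$|\varphi|<\delta e^{-k(|\mu|+|\sigma|)(a+|c|\delta)}\quad\text{on }[-a-|c|\delta,0]$$

*satisfies $|u(t)|<\delta$ for all $t\ge0$ and tends to zero as $t\to\infty$.*

*Proof.* The ratio $P(\delta_1,c,k)/\delta_1$ is a continuous function of $|c|\delta_1\ge0$, with value $P(1,0,k)$ at zero. This proves the first assertion.

No solution can satisfy the hypotheses of Lemma 3.3. If one did, then with $\tau=a+c\rho\in(0,r]$ we would have $y(t^*-\tau)=s$. Variation of constants and Lemmas 3.3 and 3.2 would give

$$1=y(t^*)=se^{\mu\tau}+\sigma\int_{-\tau}^0e^{-\mu\theta}h(t^*+\theta)\,d\theta\le I(s,\tau)<1.$$

The case $u(t^*)=-\rho$ is excluded in the same way, since $(u,c)\mapsto(-u,-c)$ preserves both (1.2) and $P$.

Now let $u$ be as in the theorem, put $r=r(\delta)$, and choose a barrier (2.2). By Lemma 2.3, a first contact would occur at some $t^*>kr$, with $|u|\le\rho=b(t^*)<\delta$ on $[-r,t^*]$. When $k=3$, (2.2) would also give

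$$|u|\le b(2r)\le e^{-Lr}b(3r)\le\rho e^{-Lr}\quad\text{on }[-r,2r].$$

This situation has just been excluded, so $|u|<b<\delta$ for all $t\ge0$.

Finally, suppose that $\rho=\limsup_{t\to\infty}|u(t)|>0$. Lemma 2.4, with $\mathcal S=\{u\}$ and $\bar t=5r$, then produces another solution of the excluded kind. Hence $u(t)\to0$. ∎

## 5. Conclusions

The stability theorems of [7] reduce to the exclusion of peaks. A solution that reaches an increasing barrier has a peak at first contact, and a bounded solution that does not decay has a limit of translates with a peak. The condition on the auxiliary ODE is one way of ruling these out.

The argument keeps the explicit ball in the basin of attraction found in [7], and needs no Lipschitz condition on the delays. For autonomous equations it also gives uniform asymptotic stability. This is known to follow from asymptotic stability for RFDEs with unique solutions [5, Section 5.1], and here it is obtained without uniqueness. We have not enlarged the stability regions for (1.2), and the compactness step gives no rate of convergence.
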